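\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{crit}{Criterion}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\diam}{\operatorname{diam}}

\title{Sharp $L^s$-asymptotics of dilated and contracted\\ $L^r$-optimal quantizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $r,s>0$ and a sequence of $L^r$-optimal quantizers of a distribution on $\R^d$. We bound the normalized $L^s$-error of the dilated quantizers from both sides by one explicit integral, multiplied by two constants which depend only on $r$, $s$ and the norm. Both constants equal Zador's constant on the line, in the Euclidean plane, and whenever the unit ball is a lattice tile. In these cases we obtain the exact limit. This proves Sagna's conjectures on the Gaussian and exponential distributions there and, under the usual integrability assumptions, the sharp rate conjectured by Graf, Luschgy and Pag\`es. In every dimension $d\ge2$ we exhibit a norm for which the Gaussian conjecture and the sharp rate conjecture are false. For every norm and $s\le r+d$, the Gaussian conjecture holds up to a factor $(e(1+r/d))^{1/d}$.
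\end{abstract}

\section{Introduction}

Let $X$ be an $\R^d$-valued random variable with distribution $P$. We equip $\R^d$ with a norm $|\cdot|$, with closed unit ball $K$ of volume $v=\lambda_d(K)$. An $n$-quantizer is a nonempty set $\alpha\subset\R^d$ with at most $n$ points. If $\widehat X^\alpha$ is a point of $\alpha$ nearest to $X$, then
$$\|X-\widehat X^\alpha\|_r^r=\int d(x,\alpha)^r\,dP(x).$$
The minimum of $\|X-\widehat X^\alpha\|_r$ over $n$-quantizers is written $e_{n,r}(P)$. A sequence $(\alpha_n)$ of $n$-quantizers is \textbf{$L^r$-optimal} if every $\alpha_n$ attains this minimum. It is \textbf{asymptotically $L^r$-optimal} if $\|X-\widehat X^{\alpha_n}\|_r\sim e_{n,r}(P)$, and \textbf{$L^r$-rate-optimal} if $\limsup_n n^{1/d}\|X-\widehat X^{\alpha_n}\|_r<\infty$.

Throughout, $P=f\cdot\lambda_d+P^{\rm sg}$ is the Lebesgue decomposition of $P$, and we assume
$$f\cdot\lambda_d\neq0,\qquad \mathbb E|X|^{r+\eta}<\infty\quad\text{for some }\eta>0.$$
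Then $C_{f,r}=\int f^{d/(d+r)}d\lambda_d$ is finite, and we put $h_r=f^{d/(d+r)}/C_{f,r}$. The following known results will be used.

\begin{itemize}
\item \textbf{Zador's theorem} (see \cite{GL}). There is a constant $J_{r,d}\in(0,\infty)$, depending only on $r$ and the norm, such that
$$\lim_n n^{r/d}e_{n,r}(P)^r=Q_r(P):=J_{r,d}\,C_{f,r}^{(d+r)/d}=J_{r,d}\int_{\{f>0\}}f\,h_r^{-r/d}d\lambda_d .$$

\item \textbf{Empirical measure theorem} (see \cite{GL,DGLP}). If $(\alpha_n)$ is asymptotically $L^r$-optimal, then $\frac1n\sum_{a\in\alpha_n}\delta_a$ converges weakly to $h_r\cdot\lambda_d$.

\item \textbf{Maximal inequality} (see \cite{GLP}). Let $(\alpha_n)$ be $L^r$-optimal and $b\in(0,1/2)$. There is a constant $C(b)$ such that, for all $x$ and $n$,
\begin{equation}\label{max}
n^{1/d}d(x,\alpha_n)\le C(b)\,\psi_b(x)^{\frac1{d+r}},\qquad
\psi_b(x)=\sup_{n}\frac{\lambda_d(B(x,b\,d(x,\alpha_n)))}{P(B(x,b\,d(x,\alpha_n)))},
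\end{equation}
where $B(x,t)=x+tK$ and $0/0=0$.

\item \textbf{Moment theorem} of L. Fejes T\'oth (see \cite{FT}). In the Euclidean plane, let $S$ be a convex polygon with at most six sides, $\beta$ a set of $N$ points and $w$ a nondecreasing function on $[0,\infty)$. Then $\int_Sw(d(x,\beta))\,dx\ge N\int_{S'}w(|x|)\,dx$, where $S'$ is a regular hexagon centred at $0$ with area $\lambda_2(S)/N$.

\item \textbf{Young measures} (see \cite{Ball}). Every sequence of Borel maps $Z_n:\R^d\to[0,\infty]$ has a subsequence and a measurable family $(\tau_x)$ of probability measures on $[0,\infty]$ such that, along the subsequence,
\begin{equation}\label{young}
\int w(Z_n)\,g\,d\lambda_d\longrightarrow\int\Big(\int w\,d\tau_x\Big)g(x)\,dx
\qquad\text{for all }w\in C([0,\infty]),\ g\in L^1(\lambda_d).
\end{equation}
\end{itemize}

\noindent{\sc Notations}
\begin{itemize}
\item As in \cite{S}, for $\theta>0$ and $\mu\in\R^d$ we write $\alpha_n^{\theta,\mu}=\mu+\theta(\alpha_n-\mu)$ and $f_{\theta,\mu}(x)=f(\mu+\theta(x-\mu))$. The law of $\mu+(X-\mu)/\theta$ is $P_{\theta,\mu}$. Its absolutely continuous part has density $\theta^df_{\theta,\mu}$.
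\item We put $Z_n(x)=n^{1/d}d(x,\alpha_n)$. The quantity under study is
$$\Delta_n=n^{s/d}\,\|X-\widehat X^{\alpha_n^{\theta,\mu}}\|_s^s=\theta^s\int Z_n^s\,dP_{\theta,\mu}.$$
\item With negative powers of $0$ equal to $+\infty$, we set
$$I_{r,s}(\theta,\mu)=\theta^{s+d}\,C_{f,r}^{s/d}\int_{\{f_{\theta,\mu}>0\}}f_{\theta,\mu}\,f^{-\frac s{d+r}}d\lambda_d
=\theta^{s+d}\int_{\{f_{\theta,\mu}>0\}}f_{\theta,\mu}\,h_r^{-s/d}d\lambda_d .$$
\item For a probability measure $\nu$ on $[0,\infty]$, $m_s(\nu)=\int t^s\,d\nu(t)$.
\end{itemize}

Sagna \cite{S} proved that $\liminf\Delta_n\ge J_{s,d}\,I_{r,s}(\theta,\mu)$, with the integral restricted to $\{f>0\}$. He also gave two upper bounds which do not match this one. The bound for $s<r$ involves a different integral, and the bound for $s>r$ has a non-explicit constant. He conjectured that a suitable dilatation of an $L^r$-optimal sequence is asymptotically $L^s$-optimal, for the Gaussian distribution on $\R^d$ (his Conjecture~1) and for the exponential distribution (his Conjecture~2). For $\theta=1$ the lower bound is due to Graf, Luschgy and Pag\`es \cite{GLP}. They conjectured that it is the limit for $L^r$-optimal sequences, and proved this for a class of compactly supported distributions on the line; see also \cite{DFP}. Both \cite{S} and \cite{GLP} work with an arbitrary norm. For $s=r$, exact formulas under a change of distribution go back to Bucklew \cite{Bu}. Later work by Pag\`es and Sagna \cite{PS} and by El~Nmeir \cite{EN} enlarged the class of distributions for which the rate is optimal. To our knowledge the conjectures have remained open.

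Our main estimate (Theorems \ref{lower} and \ref{upper}) is
\begin{equation}\label{main}
J^-_{r,s}\,I_{r,s}(\theta,\mu)\le\liminf_n\Delta_n\le\limsup_n\Delta_n\le J^+_{r,s}\,I_{r,s}(\theta,\mu).
\end{equation}
It holds under the hypotheses of either upper bound of \cite{S}. The constants $J^\pm_{r,s}\ge J_{s,d}$ do not depend on $P$, and neither can be improved. We show that $J^-_{r,s}=J^+_{r,s}=J_{s,d}$ on the line, in the Euclidean plane and for tiling norms (Theorem \ref{exact}). We also show that $J^-_{r,s}>J_{s,d}$ occurs in every dimension $d\ge2$ (Theorem \ref{counter}). So Conjecture~2 is true, while the answer to the other two conjectures depends on the norm. We do not decide them for the Euclidean norm in dimension $d\ge3$, where we only bound the possible loss.

\section{Local distribution of the error}

A set $\Gamma\subset\R^d$ is \emph{periodic} if $\Gamma=F+\Lambda$, with $F$ finite and nonempty and $\Lambda$ a lattice of full rank. It is \emph{cubic} if one can take $\Lambda=L\Z^d$. We write $\rho(\Gamma)$ for its number of points per unit volume, and $\nu_\Gamma$ for the law of $d(U,\Gamma)$ when $U$ is uniform on a period cell. Its \emph{covering radius} is $\max_xd(x,\Gamma)$.

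Let $\cL$ be the closure of $\{\nu_\Gamma:\rho(\Gamma)\le1\}$ for the weak topology of probability measures on $[0,\infty]$. It is compact. Cubic sets suffice to generate it. Indeed, the density and the law of $(\Gamma\cap[0,L)^d)+L\Z^d$ tend to those of $\Gamma$ as $L\to\infty$, and a dilatation by $1+o(1)$ keeps the density at most $1$.

\begin{lem}\label{basic}
Let $\Gamma$ be periodic and $T,\delta>0$.

$(a)$ There is a periodic $\Gamma'\supset\Gamma$, cubic if $\Gamma$ is, with covering radius at most $T+\delta$ and
$$\rho(\Gamma')\le\rho(\Gamma)+\frac{\nu_\Gamma((T,\infty))}{v\,(\delta/2)^d}.$$

$(b)$ One has $J_{r,d}\le\rho(\Gamma)^{r/d}m_r(\nu_\Gamma)$ and
\begin{equation}\label{trunc}
J_{r,d}\le\Big(\rho(\Gamma)+\frac{4^d}{vT^d}\Big)^{r/d}\int(t\wedge T)^r\,d\nu_\Gamma(t).
\end{equation}

$(c)$ Every $\nu\in\cL$ satisfies $\nu([0,t])\le vt^d$ for all $t\ge0$. Moreover $\min_{\nu\in\cL}m_r(\nu)=J_{r,d}$.
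\end{lem}

\begin{proof}[\textbf{Proof}]
$(a)$ Replace $\Lambda$ by an integer multiple whose nonzero vectors have norm greater than $\delta$. Add to $\Gamma$ a maximal $\Lambda$-periodic subset of $\{d(\cdot,\Gamma)>T+\delta\}$ with mutual distances greater than $\delta$. Maximality gives the covering radius. The balls of radius $\delta/2$ around the new points are disjoint and lie in $\{d(\cdot,\Gamma)>T\}$, which gives the density.

$(b)$ There are $(\rho(\Gamma)+o(1))L^d$ points of $\Gamma$ within the covering radius of $[0,L]^d$. Divide them by $L$ and use them to quantize the uniform distribution on $[0,1]^d$. As $L\to\infty$, Zador's theorem gives the first inequality. For (\ref{trunc}), apply it to the set given by $(a)$ with both parameters equal to $T/2$.

$(c)$ The first claim is the union bound for $\nu_\Gamma$. It passes to the limit on the open sets $[0,t)$, and then to $[0,t]$ by right continuity. Passing to the limit in (\ref{trunc}) and letting $T\to\infty$ gives $m_r\ge J_{r,d}$ on $\cL$. Conversely, let $\beta_N$ be an optimal $N$-quantizer of the uniform distribution on $[0,1]^d$. Then $\Gamma_N=N^{1/d}(\beta_N+\Z^d)$ has density at most $1$, and $m_r(\nu_{\Gamma_N})\le J_{r,d}+o(1)$. We conclude because $m_r$ is lower semicontinuous and $\cL$ is compact.
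\end{proof}

\begin{defi}
We set $\cM_r=\{\nu\in\cL:m_r(\nu)=J_{r,d}\}$, a nonempty compact set, and
$$J^-_{r,s}=\inf_{\nu\in\cM_r}m_s(\nu),\qquad J^+_{r,s}=\sup_{\nu\in\cM_r}m_s(\nu).$$
\end{defi}

We bound these constants by inserting points. This is the idea behind the micro-macro inequalities of \cite{GLP,PS,EN}, used here on the limit laws.

\begin{prop}\label{const}
Put $c_r=\int_{|z|\le1/2}((1-|z|)^r-|z|^r)\,dz$ and $T_r=\big(rJ_{r,d}/(d\,c_r)\big)^{1/(r+d)}$. Every $\nu\in\cM_r$ is supported by $[0,T_r]$. Consequently $J^\pm_{r,s}$ are attained, and
$$\frac{v^{-s/d}}{1+s/d}\le J_{s,d}\le J^-_{r,s}\le J^+_{r,s}\le T_r^s .$$
Furthermore, $J^+_{r,s}\le J_{r,d}^{s/r}$ if $s\le r$, and
\begin{equation}\label{dimbound}
J^+_{r,s}\le\Big(\frac{1+r/d}{v}\Big)^{s/d}\qquad\text{if }s\le r+d .
\end{equation}
\end{prop}

\begin{proof}[\textbf{Proof}]
Let $\nu\in\cM_r$, and take $\Gamma_k$ of density at most $1$ with $\nu_{\Gamma_k}\to\nu$.

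Suppose that $p=\nu((\tau,\infty])>0$ for some $\tau>0$. For large $k$, the set $\{d(\cdot,\Gamma_k)>\tau\}$ fills a proportion at least $p/2$ of the space. A maximal periodic subset of it with mutual distances greater than $\tau$ therefore has density at least $p/(2v\tau^d)$. Fix $\varepsilon>0$ smaller than this number. After enlarging the period, we can add to $\Gamma_k$ a periodic part of this subset with density in $[\varepsilon-1/k,\varepsilon]$.

If $y$ is a new point and $|z|\le\tau/2$, the distance from $y+z$ to the grid drops from at least $\tau-|z|$ to at most $|z|$. The balls $B(y,\tau/2)$ are disjoint. So for $T\ge\tau$ the integral in (\ref{trunc}) drops by at least $(\varepsilon-1/k)c_r\tau^{r+d}$. Letting $k\to\infty$ and then $T\to\infty$, we get
$$J_{r,d}\le(1+\varepsilon)^{r/d}\big(J_{r,d}-\varepsilon c_r\tau^{r+d}\big).$$
As $\varepsilon\to0$ this gives $\tau\le T_r$.

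Hence $m_s$ is continuous on $\cM_r$ and at most $T_r^s$. The lower bounds follow from Lemma \ref{basic}$(c)$, and the bound for $s\le r$ from Jensen's inequality.

For (\ref{dimbound}), fix $\varepsilon,T>0$. Take an integer multiple of the period lattice of $\Gamma_k$, with large covolume $V$. Add $\lfloor\varepsilon V\rfloor$ independent uniform points of a period cell, together with their translates. For $t<T$, a given $x$ is at distance greater than $t$ from all new points with probability $(1-vt^d/V)^{\lfloor\varepsilon V\rfloor}$. Take expectations in (\ref{trunc}), and let $V$, $k$, $T$ tend to infinity in this order. This gives
$$(1+\varepsilon)^{-r/d}J_{r,d}\le\int_0^\infty rt^{r-1}\,\nu((t,\infty))\,e^{-\varepsilon vt^d}dt .$$
At $\varepsilon=0$ both sides equal $J_{r,d}$. Comparing the right derivatives at $0$, we obtain
$$m_{r+d}(\nu)\le\frac{1+r/d}{v}\,m_r(\nu)\le\frac{1+r/d}{v}\,m_{r+d}(\nu)^{\frac r{r+d}} .$$
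Thus $m_s(\nu)^{1/s}\le m_{r+d}(\nu)^{1/(r+d)}\le((1+r/d)/v)^{1/d}$ for $s\le r+d$.
\end{proof}

The next result says that near almost every point, an asymptotically optimal sequence produces an error whose law lies in $\cM_r$. Localizing on small cubes is classical (see \cite{GL,DGLP,BJR}). Here we keep the whole law instead of one moment. For $c>0$, let $S_c\tau$ be the image of $\tau$ under $t\mapsto c^{1/d}t$.

\begin{prop}\label{local}
Let $(\alpha_n)$ be asymptotically $L^r$-optimal, and consider a subsequence along which (\ref{young}) holds for $Z_n=n^{1/d}d(\cdot,\alpha_n)$. Then, for $\lambda_d$-almost every $x$,
$$S_{h_r(x)}\tau_x\in\cM_r\quad\text{if }f(x)>0,\qquad\quad\tau_x=\delta_\infty\quad\text{if }f(x)=0 .$$
Moreover $\int Z_n^r\,dP^{\rm sg}\to0$ along the subsequence.
\end{prop}

\begin{proof}[\textbf{Proof}]
Let $Q$ be a half-open dyadic cube of side $\ell$. Let $h_Q$ and $\tau_Q$ be the averages of $h_r$ and $\tau_x$ over $Q$, and let $U$ be uniform on $Q$. By (\ref{young}), the law of $Z_n(U)$ tends to $\tau_Q$.

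Let $\Gamma_n$ be the $\ell\Z^d$-periodic set generated by $\alpha_n\cap Q$ and one corner of $Q$. For $x\in Q$,
$$d(x,\Gamma_n)\wedge d(x,\partial Q)=d(x,\alpha_n)\wedge d(x,\partial Q).$$
Since $n^{1/d}d(U,\partial Q)\to\infty$ almost surely, the law of $n^{1/d}d(U,\Gamma_n)$ also tends to $\tau_Q$. If $c>h_Q$, the empirical measure theorem shows that $(cn)^{1/d}\Gamma_n$ has density at most $1$ for large $n$. Hence $S_c\tau_Q\in\cL$.

Apply Lebesgue's differentiation theorem to $h_r$ and to the maps $x\mapsto\int w\,d\tau_x$, with $w$ in a countable dense subset of $C([0,\infty])$. For almost every $x$ we obtain $S_c\tau_x\in\cL$ for all $c>h_r(x)$. If $f(x)=0$, Lemma \ref{basic}$(c)$ gives $\tau_x([0,t])\le cvt^d$ for all $c>0$, so $\tau_x=\delta_\infty$. If $f(x)>0$, letting $c\downarrow h_r(x)$ shows that $\nu_x:=S_{h_r(x)}\tau_x\in\cL$.

By (\ref{young}) with $w(t)=(t\wedge T)^s$ and monotone convergence, every integrable $g\ge0$ and every $s>0$ satisfy
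\begin{equation}\label{fatou}
\liminf_n\int Z_n^s\,g\,d\lambda_d\ge\int_{\{g>0\}}m_s(\tau_x)\,g(x)\,dx .
\end{equation}
Taking $g=f$ and $s=r$, we get
$$Q_r(P)=\lim_n\int Z_n^r\,dP\ge\limsup_n\int Z_n^r\,dP^{\rm sg}+\int_{\{f>0\}}m_r(\nu_x)\,f\,h_r^{-r/d}\,dx .$$
Since $m_r(\nu_x)\ge J_{r,d}$, the last integral is at least $Q_r(P)$. So the $\limsup$ vanishes, and $m_r(\nu_x)=J_{r,d}$ almost everywhere on $\{f>0\}$.
\end{proof}

\section{Lower estimate}

\begin{thm}\label{lower}
Let $r,s>0$ and let $(\alpha_n)$ be asymptotically $L^r$-optimal. For all $\theta>0$ and $\mu\in\R^d$,
$$\liminf_n\Delta_n\ge J^-_{r,s}\,I_{r,s}(\theta,\mu).$$
\end{thm}

\begin{proof}[\textbf{Proof}]
Choose a subsequence which realizes the $\liminf$ and satisfies (\ref{young}). By Proposition \ref{local}, $m_s(\tau_x)\ge J^-_{r,s}\,h_r(x)^{-s/d}$ almost everywhere, both sides being infinite where $f=0$. Now use (\ref{fatou}) with $g=\theta^df_{\theta,\mu}$.
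\end{proof}

\begin{rem}\label{holder}
Suppose also that $\mathbb E|X|^{s+\eta}<\infty$. Let $k(z)=\theta^{-d}h_r(\mu+(z-\mu)/\theta)$, a probability density. A change of variable gives $I_{r,s}(\theta,\mu)=\int_{\{f>0\}}fk^{-s/d}d\lambda_d$. As in \cite{GLP}, H\"older's inequality then yields
$$I_{r,s}(\theta,\mu)\ge C_{f,s}^{(d+s)/d}=Q_s(P)/J_{s,d},$$
with equality if and only if $k=h_s$ almost everywhere. Hence, if $J^-_{r,s}>J_{s,d}$, no choice of $(\theta,\mu)$ makes $(\alpha_n^{\theta,\mu})$ asymptotically $L^s$-optimal.
\end{rem}

\section{Upper estimate}

\begin{thm}\label{upper}
Let $r,s>0$, let $(\alpha_n)$ be asymptotically $L^r$-optimal, and suppose that $P_{\theta,\mu}\ll P$. Assume one of the following:
\begin{itemize}
\item[\textbf{(U1)}] $s<r$ and $dP_{\theta,\mu}/dP\in L^{r/(r-s)}(P)$;
\item[\textbf{(U2)}] $(\alpha_n)$ is $L^r$-optimal and $\psi_b^{s/(d+r)}\in L^1(P_{\theta,\mu})$ for some $b\in(0,1/2)$;
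\item[\textbf{(U3)}] $(\alpha_n^{\theta,\mu})$ is $L^{s'}$-rate-optimal for some $s'>s$.
\end{itemize}
Then
$$\limsup_n\Delta_n\le J^+_{r,s}\,I_{r,s}(\theta,\mu)<\infty .$$
\end{thm}

\begin{proof}[\textbf{Proof}]
We first check that
\begin{equation}\label{ui}
\lim_{T\to\infty}\ \limsup_n\int_{\{Z_n>T\}}Z_n^s\,dP_{\theta,\mu}=0 .
\end{equation}
Under (U2) this follows from (\ref{max}), and under (U3) from Markov's inequality. Under (U1), H\"older's inequality bounds the integral by
$$\Big(\int Z_n^r\,dP\Big)^{s/r}\Big(\int_{\{Z_n>T\}}\Big(\frac{dP_{\theta,\mu}}{dP}\Big)^{\frac r{r-s}}dP\Big)^{1-s/r}.$$
The first factor is bounded in $n$, and $\sup_nP(Z_n>T)=O(T^{-r})$. This proves (\ref{ui}). In particular $\limsup\Delta_n<\infty$, so $I_{r,s}(\theta,\mu)<\infty$ by Theorem \ref{lower}.

Choose a subsequence which realizes the $\limsup$ and satisfies (\ref{young}). The singular part of $P_{\theta,\mu}$ is absolutely continuous with respect to $P^{\rm sg}$, and $Z_n\to0$ in $P^{\rm sg}$-measure. So this part does not contribute to the limit of $\int(Z_n\wedge T)^sdP_{\theta,\mu}$. Also $f_{\theta,\mu}=0$ almost everywhere on $\{f=0\}$. By Proposition \ref{local},
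$$\lim_n\int(Z_n\wedge T)^s\,dP_{\theta,\mu}\le\theta^d\int_{\{f>0\}}m_s(\tau_x)f_{\theta,\mu}(x)\,dx\le\theta^{-s}J^+_{r,s}\,I_{r,s}(\theta,\mu).$$
Let $T\to\infty$ and use (\ref{ui}).
\end{proof}

\begin{rem}
For $P=f\cdot\lambda_d$, conditions (U1) and (U2) are the hypotheses of Theorems 3.1 and 3.2 of \cite{S}. The bound of Theorem 3.1 of \cite{S} follows from ours, by $J^+_{r,s}\le J_{r,d}^{s/r}$ and H\"older's inequality applied to $I_{r,s}$. In Theorem 3.2 of \cite{S}, the unspecified constant may now be replaced by $C_{f,r}^{s/d}J^+_{r,s}$.
\end{rem}

\begin{rem}
The constants in Theorems \ref{lower} and \ref{upper} are best possible. Let $\nu\in\cM_r$ be the limit of laws $\nu_{\Gamma_k}$ with $\rho(\Gamma_k)\le1$. Apply Lemma \ref{basic}$(a)$ with $T=T_r+1$ and $\delta=1$. The resulting sets have density at most $1+o(1)$ and bounded covering radius. Any limit of their laws lies in $\cL$ and is stochastically smaller than $\nu$. Since $\nu$ minimizes $m_r$, this limit is $\nu$.

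Let $P$ be uniform on $[0,1]^d$. Rescale these sets, restrict them to a shrinking neighbourhood of the cube and extract diagonally. We obtain $n$-quantizers for which $Z_n$ is uniformly bounded on the cube and converges in law to $\nu$. They are asymptotically $L^r$-optimal and satisfy (U3) with $\theta=1$. For them $I_{r,s}=1$ and $\Delta_n\to m_s(\nu)$.
\end{rem}

The next criterion is a variant of the radial criteria of \cite{GLP,S,EN}. It needs no restriction on $s$. It covers all unimodal densities on the line, and all densities which are nonincreasing functions of some norm of $x-m$.

\begin{crit}\label{crit}
Let $P=f\cdot\lambda_d$. Suppose there are $u_0,c_0>0$ such that, for every $u\in(0,u_0]$, the set $E_u=\{f\ge u\}$ is convex and $0<(\diam E_u)^d\le c_0\lambda_d(E_u)$. Let $(\alpha_n)$ be $L^r$-optimal. Then (\ref{main}) holds in $[0,\infty]$ for all $s,\theta>0$ and $\mu\in\R^d$. In particular,
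$$(\alpha_n^{\theta,\mu})\text{ is $L^s$-rate-optimal}\iff I_{r,s}(\theta,\mu)<\infty .$$
\end{crit}

\begin{proof}[\textbf{Proof}]
Fix $x_0\in E_{u_0}$. The number $M=\sup_nd(x_0,\alpha_n)$ is finite, since otherwise $e_{n,r}(P)$ would be unbounded. Let $f(x)>0$, $u=f(x)\wedge u_0$ and $t=b\,d(x,\alpha_n)$. Since $x\in E_u$ and $E_{u_0}\subset E_u$,
$$t\le|x-x_0|+M\le c\diam E_u,\qquad c=1+M/\diam E_{u_0}.$$
The image of $E_u$ under the homothety with centre $x$ and ratio $t/(c\diam E_u)$ lies in $E_u\cap B(x,t)$. Hence $P(B(x,t))\ge u\,t^d/(c^dc_0)$, and $\psi_b\le vc^dc_0/(f\wedge u_0)$ on $\{f>0\}$.

If $I_{r,s}(\theta,\mu)<\infty$, then $P_{\theta,\mu}\ll P$ and (U2) holds. If $I_{r,s}(\theta,\mu)=\infty$, Theorem \ref{lower} gives $\Delta_n\to\infty$.
\end{proof}

\section{When do the two estimates give Zador's constant?}

By definition, $J^+_{r,s}=J_{s,d}$ means that $\cM_r\subset\cM_s$, and $J^-_{r,s}=J_{s,d}$ means that $\cM_r\cap\cM_s\ne\emptyset$.

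\subsection{The exact limit}

We consider the following hypothesis on the norm.
\begin{itemize}
\item[\textbf{(N)}] Either (i) $K$ tiles $\R^d$ by lattice translations, or (ii) $d=2$ and the norm comes from an inner product.
\end{itemize}
Case (i) includes $d=1$ and the maximum norm in every dimension. Let $C$ be the set $v^{-1/d}K$ in case (i), and a regular hexagon of Lebesgue measure $1$ centred at $0$ in case (ii). Let $\nu^\star$ be the law of $|U|$ for $U$ uniform on $C$.

\begin{thm}\label{exact}
Under (N), $\cM_r=\{\nu^\star\}$ for every $r>0$. Hence $J^-_{r,s}=J^+_{r,s}=J_{s,d}=\int_C|x|^sdx$ for all $r,s>0$. Under the assumptions of Theorem \ref{upper} or of Criterion \ref{crit},
\begin{equation}\label{limit}
\lim_nn^{s/d}\,\|X-\widehat X^{\alpha_n^{\theta,\mu}}\|_s^s=J_{s,d}\,I_{r,s}(\theta,\mu).
\end{equation}
\end{thm}

\begin{proof}[\textbf{Proof}]
The lattice of the tiling by $C$ has density $1$ and law $\nu^\star$, so $\nu^\star\in\cL$. We claim that every $\nu\in\cL$ is stochastically larger than $\nu^\star$.

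In case (i), $\nu^\star([0,t])=1\wedge vt^d$, and the claim is Lemma \ref{basic}$(c)$. In case (ii), let $\rho(\Gamma)\le1$ and let $w\in C([0,\infty])$ be nondecreasing. Apply the moment theorem to a large square and to the points of $\Gamma$ within the covering radius of it. As the square grows, we get
$$\int w\,d\nu_\Gamma\ge\int_Cw\big(\rho(\Gamma)^{-1/2}|x|\big)\,dx\ge\int w\,d\nu^\star ,$$
and this inequality extends to $\cL$.

If $\nu\in\cM_r$, then
$$0\ge m_r(\nu)-m_r(\nu^\star)=\int_0^\infty rt^{r-1}\big(\nu((t,\infty])-\nu^\star((t,\infty])\big)\,dt .$$
The integrand is nonnegative, so $\nu=\nu^\star$. The rest follows from (\ref{main}).
\end{proof}

\begin{rem}
For $\theta=1$, (\ref{limit}) is the limit conjectured in \cite{GLP}. Under (N) it thus holds for all $s<r$, by (U1), and whenever $\psi_b^{s/(d+r)}\in L^1(P)$, by (U2). It also holds for $L^r$-optimal sequences when $r<s<r+d$ and $X$ has a finite moment of some order greater than $sd/(d+r-s)$. Indeed, Theorem 4.3 of \cite{PS} states that this moment condition implies $L^s$-rate-optimality. The condition is open in $s$, so (U3) holds.
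\end{rem}

\subsection{Counterexamples}

\begin{thm}\label{counter}
$(a)$ Let $d\ge2$ and
\begin{equation}\label{norm}
|x|=\max\Big\{\sqrt{x_1^2+x_2^2},\ \ |x_1|+\frac{|x_2|}{\sqrt3},\ \ |x_3|,\dots,|x_d|\Big\}.
\end{equation}
For every $r>0$ there is $s_0$ such that $J^-_{r,s}>J_{s,d}$ for all $s\ge s_0$.

$(b)$ Let $d=2$ and fix $r>0$. The same conclusion holds for some smooth, strictly convex norms arbitrarily close to the Euclidean norm.
\end{thm}

By Theorem \ref{lower}, the conjecture of \cite{GLP} fails for these norms, already for the uniform distribution on the cube.

The idea of the proof is that a law which is optimal for $r$ and for very large $s$ must come from thinnest coverings. For our norms these coverings are rigid, and a linear map of determinant $1$ lowers their $L^r$-error.

We write $|\cdot|_2$ for the Euclidean norm of the plane and $D(y,t)$ for its closed discs. Let $H$ be the hexagon with vertices $(\cos\frac{k\pi}3,\sin\frac{k\pi}3)$, and $A=3\sqrt3/2$ its area. It is the Euclidean Voronoi cell of the lattice $\Lambda_0$ generated by $(0,\sqrt3)$ and $(3/2,\sqrt3/2)$.

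\begin{defi}
A norm $\|\cdot\|$ on $\R^2$ with unit ball $K_0$ is \textbf{pinned} if $H\subset K_0\subset D(0,1)$ and every equilateral triangle inscribed in the unit circle with vertices in $K_0$ has its vertices among those of $H$.

A point $y$ is \textbf{$\varepsilon$-regular} for $\Gamma\subset\R^2$ if there is a translate $\Lambda'$ of $\Lambda_0$ such that every point of $\Gamma\cap D(y,6)$ is within Euclidean distance $\varepsilon$ of $\Lambda'$, and every point of $\Lambda'\cap D(y,6)$ is within Euclidean distance $\varepsilon$ of $\Gamma$.
\end{defi}

The first lemma uses the classical triangulation proof of Kershner's covering theorem \cite{Ke,FT}. Stability results of this kind for the Euclidean norm are given in \cite{Gr}.

\begin{lem}\label{rigid}
Let $\|\cdot\|$ be pinned, and let $\Gamma\subset\R^2$ be periodic with covering radius at most $1$ for $\|\cdot\|$. Then $\rho(\Gamma)\ge1/A$. For every $\varepsilon>0$ there is $\delta>0$, independent of $\Gamma$, such that if $\rho(\Gamma)\le1/A+\delta$, then all points outside a proportion at most $\varepsilon$ of the plane are $\varepsilon$-regular for $\Gamma$.
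\end{lem}

\begin{proof}[\textbf{Proof}]
Take the Euclidean Delaunay subdivision of $\Gamma$, and cut its non-triangular cells periodically along diagonals. Counting angles shows that there are $2\rho(\Gamma)$ triangles per unit area. Since $K_0\subset D(0,1)$, each has circumradius at most $1$. Its area is therefore at most $A/2$, with equality only if it is equilateral with side $\sqrt3$. Hence $\rho(\Gamma)\ge1/A$.

If $\rho(\Gamma)\le1/A+\delta$, there are at most $A\delta/\gamma$ triangles per unit area whose area is less than $A/2-\gamma$. The points $y$ such that $D(y,10)$ meets one of them fill a proportion at most $144\pi A\delta/\gamma$. It is thus enough to show that, for $\gamma$ small in terms of $\varepsilon$, every other $y$ is $\varepsilon$-regular.

Otherwise, after translations, there are sets $\Gamma_j$ for which $0$ is not $\varepsilon$-regular, although all triangles meeting the open disc of radius $10$ about $0$ have area $A/2-o(1)$. These triangles are bounded in number and connected through common edges. Along a subsequence their incidences are fixed and their vertices converge. The limits are equilateral with side $\sqrt3$, and two adjacent ones lie on opposite sides of their common edge. So they are tiles of one regular triangular tiling, and they cover the disc. Let $\Lambda'$ be the vertex set of this tiling. In $D(0,9)$, every point of $\Gamma_j$ is within $o(1)$ of $\Lambda'$, and every point of $\Lambda'$ is within $o(1)$ of $\Gamma_j$. In particular $D(0,8)\subset\Lambda'+K_0$.

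Consider a tile containing $0$, with centre $c$ and vertices $c+e_1,c+e_2,c+e_3$. For small $t>0$, the point $c+te_i$ is at Euclidean distance greater than $1$ from all points of $\Lambda'$ except $c+e_i$. Hence $(1-t)e_i\in K_0$, and so $e_i\in K_0$. Since the norm is pinned, the $e_i$ are vertices of $H$, and $\Lambda'$ is a translate of $\Lambda_0$. Thus $0$ is $\varepsilon$-regular for large $j$, a contradiction.
\end{proof}

\begin{lem}\label{reduce}
Let $\|\cdot\|$ be pinned, and put $|(y,z)|=\max(\|y\|,|z|_\infty)$ on $\R^2\times\R^{d-2}$. Let $\rho_0=1/(2^{d-2}A)$. If $J^-_{r,s}=J_{s,d}$ for arbitrarily large $s$, then there are cubic periodic sets $\Gamma_k$ with covering radius at most $1$ such that
$$\limsup_k\rho(\Gamma_k)\le\rho_0,\qquad\limsup_km_r(\nu_{\Gamma_k})\le J_{r,d}\,\rho_0^{-r/d}.$$
\end{lem}

\begin{proof}[\textbf{Proof}]
Let $R=\rho_0^{1/d}$. The lattice $R(\Lambda_0\times2\Z^{d-2})$ has density $1$ and covering radius at most $R$. So $J_{s,d}\le R^s$ for all $s$. Take $s_j\to\infty$ and $\nu_j\in\cM_r\cap\cM_{s_j}$, and let $\nu\in\cM_r$ be a limit point of $(\nu_j)$. For $t>R$ we have $\nu_j((t,\infty])\le(R/t)^{s_j}\to0$. Hence $\nu$ is supported by $[0,R]$.

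Take cubic sets of density at most $1$ whose laws tend to $\nu$. Apply Lemma \ref{basic}$(a)$ with $T=R+\delta_k$ and $\delta=\delta_k$, where $\delta_k\to0$ slowly enough. We obtain cubic sets with density at most $1+o(1)$ and covering radius at most $R+2\delta_k$. Their $r$-th moments are at most $\int(t\wedge(R+1))^rd\nu+o(1)=J_{r,d}+o(1)$. Divide them by $R+2\delta_k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{counter}}]
$(a)$ Let $\|y\|=\max(|y|_2,\,|y_1|+|y_2|/\sqrt3)$. Its unit ball $K_0$ is the union of $H$ and the two caps of $D(0,1)$ beyond the horizontal sides of $H$. It contains no point of the unit circle with argument in $(0,\pi/3)$ modulo $\pi$, so this norm is pinned. The norm (\ref{norm}) is the product norm of Lemma \ref{reduce}, and $K=K_0\times[-1,1]^{d-2}$. Suppose the conclusion is false, and take $\Gamma_k$ as in that lemma. When $d=2$, the variable $z$ below is absent.

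\emph{Step 1: the error vector.} Let $a_k(x)$ be a point of $\Gamma_k$ nearest to $x$, chosen in a Borel way compatible with the periods. For $x$ uniform on a period cell and a Borel set $E$, the mean number of $a\in\Gamma_k$ with $x-a\in E$ is $\rho(\Gamma_k)\lambda_d(E)$. Hence $x-a_k(x)$ has a density $p_k\le\rho(\Gamma_k)$, supported by $K$. Along a subsequence, $p_k$ converges weakly-$*$ in $L^\infty(K)$ to a probability density $p\le\rho_0$. Put $q=\rho_0-p$ on $K$. Then
\begin{equation}\label{qpos}
q\ge0,\qquad\int_Kq\,d\lambda_d=\frac{\lambda_2(K_0)}A-1>0 .
\end{equation}

\emph{Step 2: the support of $q$.} Let $W$ be the interior of $H\cap\{|y_2|<\sqrt3|y_1|\}$. The caps of a translate $K_0+a$, $a\in\Lambda_0$, lie in the top or bottom triangles of the adjacent hexagons. Therefore
\begin{equation}\label{single}
W\cap(K_0+a)=\emptyset\qquad\text{for all }a\in\Lambda_0\setminus\{0\}.
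\end{equation}
We claim that $q=0$ almost everywhere on $W\times[-1,1]^{d-2}$.

For $z\in\R^{d-2}$, let $\Gamma_k^z$ be the set of $y$ such that $(y,z')\in\Gamma_k$ for some $z'$ with $|z-z'|_\infty\le1$. As $\Gamma_k$ is cubic, this planar set is periodic. Its covering radius is at most $1$, so $\rho(\Gamma_k^z)\ge1/A$. The mean of $\rho(\Gamma_k^z)$ over $z$ is at most $2^{d-2}\rho(\Gamma_k)\le1/A+o(1)$. By Markov's inequality and Lemma \ref{rigid}, for every $\varepsilon>0$ the point $y$ is $\varepsilon$-regular for $\Gamma_k^z$ for a proportion $1-o(1)$ of the pairs $(y,z)$.

Fix a compact set $W'\subset W$, and $\varepsilon$ such that $W'+D(0,\varepsilon)\subset W$. Let $(y,z)$ be such a pair, with associated translate $\Lambda'$. Let $y'\in(y+H)\cap(a+W')$ with $a\in\Lambda'$. The planar part $b$ of $a_k(y',z)$ lies in $\Gamma_k^z$ and satisfies $y'-b\in K_0$. So $b\in D(y,2)$, and $|b-a'|_2\le\varepsilon$ for some $a'\in\Lambda'$. The point
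$$y'-a+(a'-b)$$
lies both in $W$ and in $K_0+a'-a$. By (\ref{single}), $a'=a$, and thus $y'-b\in W$.

Since $H$ is a fundamental domain of $\Lambda_0$, these points $y'$ fill a proportion $\lambda_2(W')/A$ of $y+H$. Average over $(y,z)$, let $k\to\infty$, and then let $W'\uparrow W$. We obtain
$$\int_{W\times[-1,1]^{d-2}}p\,d\lambda_d\ge\frac{\lambda_2(W)}A=\rho_0\,\lambda_d\big(W\times[-1,1]^{d-2}\big),$$
which proves the claim.

\emph{Step 3: a linear deformation.} Let $\sigma=1+(d-2)/d<2$ and
$$\Phi_t=\operatorname{diag}\big(e^{\sigma t},e^{-t},e^{-t/d},\dots,e^{-t/d}\big),\qquad G_\varphi(t)=\int_K|\Phi_tu|^r\varphi(u)\,du .$$
Note that $\det\Phi_t=1$. Near $t=0$, the map $t\mapsto|\Phi_tu|^r$ is Lipschitz uniformly in $u\in K$. For almost every $u$ it is differentiable at $0$. So $G_\varphi'(0)$ exists for bounded $\varphi$ and is computed under the integral sign.

The set $\Phi_t\Gamma_k$ has density $\rho(\Gamma_k)$, and $d(\Phi_tx,\Phi_t\Gamma_k)\le|\Phi_t(x-a_k(x))|$. Lemma \ref{basic}$(b)$ gives $G_{p_k}(t)\ge J_{r,d}\,\rho(\Gamma_k)^{-r/d}$, while $G_{p_k}(0)=m_r(\nu_{\Gamma_k})$. In the limit,
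$$G_p(t)\ge J_{r,d}\,\rho_0^{-r/d}\ge G_p(0),$$
so $G_p'(0)=0$. Next, $G_1(t)=\int_{\Phi_tK}|u|^rdu\ge G_1(0)$, because $K$ minimizes this integral among sets of volume $v$. Hence $G_1'(0)=0$, and $G_q'(0)=\rho_0G_1'(0)-G_p'(0)=0$.

By Step 2, for almost every $u=(y,z)$ with $q(u)>0$ we have $|y_2|>\sqrt3|y_1|$. In this sector $\|y\|=|y|_2$. Up to a null set, either $|z|_\infty>\|y\|$ or $|z|_\infty<\|y\|$. The derivative of $\log|\Phi_tu|$ at $0$ is $-1/d$ in the first case. In the second case it is
$$\frac{\sigma y_1^2-y_2^2}{y_1^2+y_2^2}\le\frac24-\frac34<0 .$$
With (\ref{qpos}) this gives $G_q'(0)<0$, a contradiction.

$(b)$ Let $R_H(\omega)$ be the radial function of $H$. The function $R_H(\omega)^{r+2}-R_H(\omega-\pi/6)^{r+2}$ is positive near the multiples of $\pi/3$. So we can choose a smooth $\pi/3$-periodic function $\phi\ge0$, vanishing exactly at these multiples, such that
\begin{equation}\label{phi}
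\int_0^{2\pi}\phi(\omega)\big(R_H(\omega)^{r+2}-R_H(\omega-\pi/6)^{r+2}\big)\,d\omega>0 .
\end{equation}
Put $\|y\|=|y|_2\,(1+\varepsilon\phi(\arg y))$. For small $\varepsilon>0$ we have $1+\varepsilon(\phi+\phi'')>0$, so this is a smooth, strictly convex norm. Its unit ball lies in $D(0,1)$ and meets the unit circle exactly at the vertices of $H$. Hence it is pinned.

Let $\Lambda_\beta$ be $\Lambda_0$ rotated by the angle $\beta$. The $\|\cdot\|$-nearest point of $\Lambda_\beta$ is the Euclidean one, except within $O(\varepsilon)$ of the Voronoi edges. There the two choices give distances differing by $O(\varepsilon)$. Therefore
$$m_r(\nu_{\Lambda_\beta})=\frac1A\int_H|y|_2^r\,dy+\frac{\varepsilon r}{A(r+2)}\int_0^{2\pi}\phi(\omega)R_H(\omega-\beta)^{r+2}d\omega+O(\varepsilon^2).$$
Fix $\varepsilon$ small. By (\ref{phi}) and Lemma \ref{basic}$(b)$,
$$m_r(\nu_{\Lambda_0})>m_r(\nu_{\Lambda_{\pi/6}})\ge J_{r,2}\,A^{r/2}.$$
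Suppose the conclusion fails, and take $\Gamma_k$ as in Lemma \ref{reduce}. If $y$ is $\varepsilon'$-regular for $\Gamma_k$, then $d(\cdot,\Gamma_k)=d(\cdot,\Lambda')+O(\varepsilon')$ on $y+H$. Averaging over $y$ and using Lemma \ref{rigid}, we get $m_r(\nu_{\Gamma_k})\to m_r(\nu_{\Lambda_0})$. Lemma \ref{reduce} then gives $m_r(\nu_{\Lambda_0})\le J_{r,2}A^{r/2}$, a contradiction.
\end{proof}

\section{Examples}

The Gaussian and exponential distributions can be handled by one computation. Let $j$ be the gauge of a convex body which contains $0$, possibly on its boundary, and let $\kappa>0$. Consider the density
$$f(x)=c^{-1}e^{-j(x-\mu)^\kappa},\qquad c=\int e^{-j^\kappa}d\lambda_d .$$
Its level sets are homothetic, so Criterion \ref{crit} applies. By homogeneity, $\int e^{-aj^\kappa}d\lambda_d=c\,a^{-d/\kappa}$ for $a>0$. It follows that
\begin{equation}\label{I}
I_{r,s}(\theta,\mu)=c^{s/d}\Big(\frac{d+r}d\Big)^{s/\kappa}\theta^{s+d}\Big(\theta^\kappa-\frac s{d+r}\Big)^{-d/\kappa}\qquad\text{if }\theta^\kappa>\frac s{d+r},
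\end{equation}
and that $I_{r,s}(\theta,\mu)=\infty$ otherwise. At the scaling number $\theta^\star=\big(\frac{d+s}{d+r}\big)^{1/\kappa}$, found in \cite{S} for the two examples below, we get
\begin{equation}\label{Istar}
I_{r,s}(\theta^\star,\mu)=c^{s/d}\Big(\frac{d+s}d\Big)^{(d+s)/\kappa}=\frac{Q_s(P)}{J_{s,d}} .
\end{equation}

\subsection{The multivariate Gaussian distribution}

\begin{prop}
Let $P=\mathcal N(m;\Sigma)$ with $\Sigma$ positive definite. Let $r,s>0$, let $(\alpha_n)$ be $L^r$-optimal, and put $\theta^\star=\sqrt{(d+s)/(d+r)}$.
\begin{enumerate}
\item[\textbf{(a)}] For every norm, $(\alpha_n^{\theta,m})$ is $L^s$-rate-optimal if and only if $\theta>\sqrt{s/(d+r)}$.
\item[\textbf{(b)}] Under (N), $(\alpha_n^{\theta^\star,m})$ is asymptotically $L^s$-optimal.
\item[\textbf{(c)}] For every norm and every $s\le r+d$,
$$\limsup_n\frac{\|X-\widehat X^{\alpha_n^{\theta^\star,m}}\|_s}{e_{n,s}(P)}\le\Big(e\Big(1+\frac rd\Big)\Big)^{1/d}.$$
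\item[\textbf{(d)}] For the norms of Theorem \ref{counter} and $s\ge s_0$, no sequence $(\alpha_n^{\theta,\mu})$ is asymptotically $L^s$-optimal.
\end{enumerate}
\end{prop}

\begin{proof}[\textbf{Proof}]
Here $\kappa=2$ and $c=((2\pi)^d\det\Sigma)^{1/2}$. Claim (a) follows from Criterion \ref{crit} and (\ref{I}). Claim (b) follows from (\ref{limit}) and (\ref{Istar}). By (\ref{main}), (\ref{Istar}) and Proposition \ref{const}, the $\limsup$ in (c) is at most
$$\big(J^+_{r,s}/J_{s,d}\big)^{1/s}\le(1+r/d)^{1/d}(1+s/d)^{1/s}\le(1+r/d)^{1/d}e^{1/d}.$$
Claim (d) follows from Theorem \ref{counter} and Remark \ref{holder}.
\end{proof}

\begin{rem}
Conjecture 1 of \cite{S} is thus true under (N), and false for some norm in every dimension $d\ge2$. Our proof gives no value for $s_0$.

For the Euclidean norm in dimension $d\ge3$, the conjecture would follow from $\cM_r\subset\cM_s$, and it requires $\cM_r\cap\cM_s\neq\emptyset$. Luo \cite{Luo} has shown that the body-centred cubic lattice minimizes every moment of order at least $1$ among three-dimensional lattices. This suggests a positive answer for $d=3$ and $r,s\ge1$. It does not prove it, since $\cL$ involves all periodic sets.
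\end{rem}

\subsection{Exponential distribution}

\begin{prop}
Let $X$ be exponential with rate $\lambda>0$, let $r,s>0$, and let $(\alpha_n)$ be $L^r$-optimal. For $\theta>s/(r+1)$,
$$\lim_nn^s\,\|X-\widehat X^{\theta\alpha_n}\|_s^s=\frac{(r+1)^s}{(s+1)(2\lambda)^s}\cdot\frac{\theta^{s+1}}{\theta-s/(r+1)},$$
and the limit is infinite for the other values of $\theta$. For $\theta^\star=(s+1)/(r+1)$, the sequence $(\theta^\star\alpha_n)$ is asymptotically $L^s$-optimal. Thus Conjecture 2 of \cite{S} holds.
\end{prop}

\begin{proof}[\textbf{Proof}]
Use (\ref{limit}), (\ref{I}) and (\ref{Istar}) with $d=\kappa=1$, $c=1/\lambda$ and $J_{s,1}=2^{-s}/(s+1)$.
\end{proof}

\subsection{Gamma distribution}

\begin{prop}
Let $X\sim\Gamma(a,\lambda)$, let $r,s>0$, and let $(\alpha_n)$ be $L^r$-optimal. Put $p=s/(r+1)$ and $\beta=a(1-p)+p$. The sequence $(\theta\alpha_n)$ is $L^s$-rate-optimal if and only if $\theta>p$ and $\beta>0$. In that case
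$$\lim_nn^s\,\|X-\widehat X^{\theta\alpha_n}\|_s^s=\frac{C_{f,r}^s}{2^s(s+1)}\Big(\frac{\lambda^a}{\Gamma(a)}\Big)^{1-p}\frac{\Gamma(\beta)\,\theta^{s+a}}{\lambda^\beta(\theta-p)^\beta}.$$
This limit is smallest at $\theta^\star=(s+a)/(r+a)$. Its minimum equals $Q_s(P)$ if and only if $a=1$ or $r=s$.
\end{prop}

\begin{proof}[\textbf{Proof}]
The density is unimodal, so (\ref{limit}) holds by Criterion \ref{crit}. We have
$$\int_0^\infty f(\theta x)f(x)^{-p}dx=\Big(\frac{\lambda^a}{\Gamma(a)}\Big)^{1-p}\theta^{a-1}\int_0^\infty x^{\beta-1}e^{-\lambda(\theta-p)x}dx .$$
This gives the condition and the limit. Since $s+a-\beta=p(r+a)$, the logarithmic derivative of $\theta^{s+a}(\theta-p)^{-\beta}$ changes sign only at $\theta^\star$, from negative to positive.

By Remark \ref{holder}, the limit equals $Q_s(P)$ if and only if $x^{\frac{a-1}{r+1}}e^{-\frac{\lambda x}{\theta(r+1)}}$ is proportional to $x^{\frac{a-1}{s+1}}e^{-\frac{\lambda x}{s+1}}$. This happens for some $\theta$ exactly when $a=1$ or $r=s$.
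\end{proof}

In \cite{S} the number $(s+a)/(r+a)$ was obtained by minimizing an upper bound. The proposition shows that it minimizes the asymptotic error itself.

\begin{thebibliography}{99}
\bibitem{Ball} J. M. Ball, A version of the fundamental theorem for Young measures, in \emph{PDEs and Continuum Models of Phase Transitions}, Lecture Notes in Phys. 344, Springer, 1989, 207--215.
\bibitem{BJR} G. Bouchitt\'e, C. Jimenez and M. Rajesh, Asymptotique d'un probl\`eme de positionnement optimal, \emph{C. R. Math. Acad. Sci. Paris} 335 (2002), 853--858.
\bibitem{Bu} J. A. Bucklew, Two results on the asymptotic performance of quantizers, \emph{IEEE Trans. Inform. Theory} 30 (1984), 341--348.
\bibitem{DFP} S. Delattre, J.-C. Fort and G. Pag\`es, Local distortion and $\mu$-mass of the cells of one dimensional asymptotically optimal quantizers, \emph{Comm. Statist. Theory Methods} 33 (2004), 1087--1117.
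\bibitem{DGLP} S. Delattre, S. Graf, H. Luschgy and G. Pag\`es, Quantization of probability distributions under norm-based distortion measures, \emph{Statist. Decisions} 22 (2004), 261--282.
\bibitem{EN} R. El Nmeir, $L^s$-rate optimality of dilated/contracted $L^r$-optimal and greedy quantization sequences, arXiv:2007.14025.
\bibitem{FT} L. Fejes T\'oth, \emph{Lagerungen in der Ebene, auf der Kugel und im Raum}, 2nd ed., Springer, 1972, Chapter III.
\bibitem{GL} S. Graf and H. Luschgy, \emph{Foundations of Quantization for Probability Distributions}, Lecture Notes in Math. 1730, Springer, 2000.
\bibitem{GLP} S. Graf, H. Luschgy and G. Pag\`es, Distortion mismatch in the quantization of probability measures, \emph{ESAIM Probab. Stat.} 12 (2008), 127--153.
\bibitem{Gr} P. M. Gruber, Optimal configurations of finite sets in Riemannian 2-manifolds, \emph{Geom. Dedicata} 84 (2001), 271--320.
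\bibitem{Ke} R. Kershner, The number of circles covering a set, \emph{Amer. J. Math.} 61 (1939), 665--671.
\bibitem{Luo} S. Luo, The BCC lattice is the optimal 3D lattice quantizer for all $p\ge1$, arXiv:2611.09523.
\bibitem{PS} G. Pag\`es and A. Sagna, Improved error bounds for quantization based numerical schemes for BSDE and nonlinear filtering, \emph{Stochastic Process. Appl.} 128 (2018), 847--883.
\bibitem{S} A. Sagna, Universal $L^s$-rate-optimality of $L^r$-optimal quantizers by dilatation and contraction, arXiv:0707.1808.
\end{thebibliography}

\end{document}
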